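\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mH}{{\mathbb H}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Met}{\mathcal{MET}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[A twist loop in Teichm\"uller space]{A twist along a Brieskorn sphere gives an essential loop in the Teichm\"uller space of negatively curved metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sorcar's theorem that each dimension $n=4k-2$, $k\ge2$, contains a closed negatively curved manifold $M$, not homotopy equivalent to a locally symmetric space, with $\pi_1(\cT^{<0}(M))\neq0$. The loop is obtained by cutting $M$ along a sphere and regluing by a circle of isometries. One signature computation shows that it is essential. The proof does not use Farrell--Jones rigidity, Cerf's pseudoisotopy theorem or the topological invariance of Pontryagin classes.
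\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We use the following notation for a closed smooth manifold $M$.
\begin{itemize}
\item $\Met^{<0}(M)$ is the set of Riemannian metrics of negative sectional curvature, with the $C^\infty$ topology.
\item $\Diff_0(M)$ consists of the diffeomorphisms \emph{homotopic} to the identity.
\item $\cD_0(M)=\mR^+\times\Diff_0(M)$ acts on metrics by $(c,f)g=cf_*g$.
\item $\cT^{<0}(M)=\Met^{<0}(M)/\cD_0(M)$ is the Teichm\"uller space.
\end{itemize}
Locally symmetric spaces are understood to be closed manifolds. Homology, cohomology and Pontryagin classes have rational coefficients, and $\sigma$ denotes the signature of a possibly degenerate intersection form.

Our purpose is to give a simpler proof of the main theorem of \cite{So}.

\begin{thm}[Sorcar]\label{main}
Let $n=4k-2$ with $k\ge2$. There is a closed negatively curved $n$-manifold $M$, not homotopy equivalent to a locally symmetric space, for which $\pi_1(\cT^{<0}(M))\ne0$. In particular $\cT^{<0}(M)$ is not contractible.
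\end{thm}

\noindent{\bf Idea of proof:} When $M$ is negatively curved, $\cD_0(M)$ acts freely on metrics, and by Ebin's slice theorem \cite{Eb} the quotient map is a fibration; see \cite[Lemma 1.1 and the paragraph after it]{FO1}. So a base metric $g$ gives an exact sequence
\begin{equation}\label{exact}
\pi_1(\cT^{<0}(M),[g])\lra\pi_0(\Diff_0(M))\lra\pi_0(\Met^{<0}(M)).
\end{equation}
As in \cite{FO1,So}, we look for $f\in\Diff_0(M)$, not isotopic to the identity, such that $g$ and $f_*g$ are joined by a path in $\Met^{<0}(M)$.

We imitate the Fenchel--Nielsen twist of a surface. The link of the singularity $z_1^7+z_2^2+\dots+z_{2k}^2=0$ is a standard $(n-1)$-sphere, and it comes with a circle action. We place it in $M$ as the boundary of a large ball and make the metric invariant nearby. Cutting along the sphere, turning and regluing gives a path of metrics, and a full turn gives a Dehn twist $f$. If $f$ were isotopic to the identity, we could build a closed $4k$-manifold of signature $\pm48$ in which all products of Pontryagin classes vanish. The signature theorem forbids this.

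\medskip
\noindent{\it Earlier work.} Farrell and Ontaneda \cite{FO1} proved the corresponding result for suitable hyperbolic manifolds. Sorcar \cite{So} treated Gromov--Thurston manifolds. Farrell and Sorcar \cite{FS} treated complex hyperbolic manifolds, by a variant that needs no hypothesis on Pontryagin classes. These proofs obtain $f$ from an exotic sphere by pseudoisotopy theory, and detect it with the Farrell--Jones topological rigidity theorem. The last two also use Novikov's topological invariance of rational Pontryagin classes and the order of the group $bP_{4k}$.

Here $f$ is given by a formula and every manifold is smooth, so none of those results is needed. In their place we quote Brieskorn's classical Theorem \ref{brieskorn}, whose last part rests on simply connected surgery and the $h$-cobordism theorem. Like \cite{So}, we take the examples of Gromov and Thurston as given.

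Several ideas are borrowed. Contradicting the signature theorem at a large prime is the method of \cite{So}, which builds on Ardanza \cite{Ar} and goes back to Milnor \cite{Mi}. For the existence of that prime and the vanishing of the Pontryagin classes of $M$, \cite{So} refers to \cite{Ar}; we derive each in a few lines. The change of metric in Lemma \ref{warp} is due to Farrell and Jones \cite{FJ}. Twists defined by the circle action on a link are familiar in singularity theory and in dimension four; see for example \cite{KMT}.

\section{Gromov--Thurston manifolds}

We recall the construction of \cite{GT}. A detailed proof of (i) is in \cite[\S2.1]{FP}, and for (ii) see also \cite[\S2]{FO2}.

\begin{thm}[Gromov--Thurston]\label{GT}
Let $n\ge4$ and $L>1$.
\begin{enumerate}[(i)]
\item There are a closed oriented hyperbolic $n$-manifold $N$ and a nonempty closed totally geodesic submanifold $V^{n-2}$ that bounds an oriented totally geodesic hypersurface, such that the injectivity radius of $N$ and the normal injectivity radius of $V$ both exceed $L$.
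\item For large $s$, the $s$-fold cyclic cover $N_s$ of $N$ branched along $V$ is not homotopy equivalent to a locally symmetric space.
\item Each $N_s$ has a negatively curved metric that is the lifted hyperbolic metric at distance $r\ge1$ from $V$, and for $r\le 1$ has the form
\begin{equation}\label{tube}
dr^2+\rho(r)^2d\theta^2+\cosh^2(r)\,g_V .
\end{equation}
Here $g_V$ is the hyperbolic metric of $V$, and $\rho$ is a convex function equal to $\sinh r$ near $0$ and to $s\sinh r$ for $r\ge1$.
\end{enumerate}
\end{thm}

\begin{prop}\label{manifold}
For $n\ge4$ and $R>0$ there is a closed oriented negatively curved $n$-manifold $M$, not homotopy equivalent to a locally symmetric space, that has vanishing Pontryagin classes and contains an isometric copy of a closed ball of radius $3R$ in $\mH^n$.
\end{prop}

\begin{proof}
Take $L=3R+2$ and $M=N_s$ with $s$ large. A ball of radius $3R$ in $N$ whose centre is at distance $L$ from $V$ is embedded and misses the tube $r\le1$. It therefore lifts isometrically to $M$.

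In an orthonormal coframe $(\omega_i)$ adapted to the warped product \eqref{tube}, the curvature forms are $\Omega_{ij}=\kappa_{ij}\,\omega_i\wedge\omega_j$, where each $\kappa_{ij}$ is $-1$, $-\rho''/\rho$ or $-(\rho'/\rho)\tanh r$. Near $V$ and outside the tube the metric is hyperbolic, and the same formula holds with $\kappa_{ij}=-1$. Thus $\Omega_{ij}\wedge\Omega_{jl}=0$ everywhere, because the factor $\omega_j$ is repeated. Hence $\Omega^2=0$. The Pontryagin forms are polynomials without constant term in the forms $\operatorname{tr}\Omega^{2i}$, $i\geq 1$, so they vanish. (This is the classical argument for a pure curvature operator; cf.\ \cite{Ma}.)
\end{proof}

\section{Proof of the theorem}

Fix $k\ge2$ and $n=4k-2$. For integers $a_1,\dots,a_m\ge2$ put
\[
F(a_1,\dots,a_m)=\{z\in\mC^m: z_1^{a_1}+\dots+z_m^{a_m}=1\}.
\]
Also put
\[
P(z)=z_1^7+z_2^2+\dots+z_{2k}^2,\qquad K=P^{-1}(0)\cap S^{4k-1}\subset\mC^{2k}.
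\]
The following facts are proved in \cite{Br} and \cite{HM}.

\begin{thm}[Pham, Brieskorn, Hirzebruch]\label{brieskorn}\leavevmode
\begin{enumerate}[(i)]
\item $F(a_1,\dots,a_m)$ is $(m-2)$-connected.
\item For odd $m\geq 5$ its signature is $\sum\sgn\sin\bigl(\pi(j_1/a_1+\dots+j_m/a_m)\bigr)$, summed over all integers $0<j_i<a_i$.
\item $K$ is diffeomorphic to $S^{4k-3}$.
\end{enumerate}
\end{thm}

Part (iii) holds with any exponent $d\equiv\pm1\pmod 8$, $d>1$, on $z_1$. We have taken the smallest.

\subsection{Construction of the twist}\label{twist}

Let $u\in\mC^*$ act on $\mC^{2k}$ by
\[
u\cdot z=(u^2z_1,u^7z_2,\dots,u^7z_{2k}),\qquad\text{so that}\quad P(u\cdot z)=u^{14}P(z).
\]
The unit circle preserves $K$. Fix once and for all a diffeomorphism $K\cong S^{n-1}$.

Let $M$ be a closed connected oriented $n$-manifold, $D\subset M$ a smooth closed ball, and $M_0=M\smallsetminus\operatorname{int}D$. Use polar coordinates $(x,t)\in K\times[0,b]$ on $D$. Choose a smooth function $\lambda$ on $[0,b]$ that is $0$ near $0$ and $1$ near $b$, and define a flow on $D$ by
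\[
\phi_\mu(x,t)=\bigl(e^{2\pi i\mu\lambda(t)}\cdot x,\;t\bigr),\qquad\mu\in\mR .
\]
The map $\phi_1$ is the identity near $\partial D$. Extending it by the identity on $M_0$ gives the \emph{twist} $f$. The straight line homotopy in $D$ shows that $f\in\Diff_0(M)$.

Let $\Theta(x,u)=(u\cdot x,u)$ on $K\times S^1$. The mapping torus of $f$ is
\begin{equation}\label{torus}
T=(M_0\times S^1)\cup_\Theta(D\times S^1),
\end{equation}
where $\Theta$ carries $\partial M_0\times S^1$ to $\partial D\times S^1$. Indeed, send $(y,\mu)\in M\times\mR$ to $(y,e^{2\pi i\mu})$ if $y\in M_0$, and to $(\phi_\mu(y),e^{2\pi i\mu})$ if $y\in D$. This is a covering of $T$ with deck group generated by $(y,\mu+1)\mapsto(f(y),\mu)$.

\subsection{Showing that the twist is not isotopic to the identity}

Write $\Delta$ for the closed unit disc in $\mC$. Corners are smoothed without comment.

\begin{lemma}\label{Y}
The manifold $(K\times\Delta)\cup_\Theta(K\times\Delta)$ bounds a compact oriented $4k$-manifold $Y$ with vanishing Pontryagin classes and $\sigma(Y)=\pm48$.
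\end{lemma}

\begin{proof}
Let $E$ be the quotient of $(\mC^2\smallsetminus0)\times\mC^{2k}$ by the action $u(w,z)=(uw,u\cdot z)$ of $\mC^*$. It is a vector bundle over $\mC P^1$. Put $Q(w)=w_2^{14}-w_1^{14}$ and
\[
Y^\circ=\{[w,z]\in E: P(z)=Q(w)\}.
\]

\emph{Pontryagin classes.} The function $P-Q$ is homogeneous of degree $14$, so it is a section of a complex line bundle $\xi$ over $E$. It is transverse to zero because $dQ\ne0$. Thus $Y^\circ$ is a complex manifold of complex dimension $2k$, and $TY^\circ\oplus\xi\cong TE$ along $Y^\circ$. Since $E\simeq S^2$, the Pontryagin classes of $\xi$ and $TE$ vanish. Hence so do those of $Y^\circ$.

\emph{Boundary.} Normalize $|w|=1$, so that only the action of $S^1$ remains. Each $z\neq0$ is uniquely $r^{-1}\cdot\zeta$ with $r>0$ and $\zeta\in S^{4k-1}$, and the equation becomes $P(\zeta)=r^{14}Q(w)$. Since $0$ is a regular value of $P|_{S^{4k-1}}$, allowing $r=0$ makes $Y^\circ$ the interior of a compact manifold $Y$ with boundary $(S^3\times K)/S^1$. This boundary is the union of two copies of $K\times\Delta$, embedded by
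\[
(x,v)\mapsto\Bigl[\tfrac{(1,\bar v)}{\sqrt{1+|v|^2}},\,x\Bigr]
\qquad\text{and}\qquad
(x,v)\mapsto\Bigl[\tfrac{(v,1)}{\sqrt{1+|v|^2}},\,x\Bigr].
\]
For $|v|=1$, the point $(x,v)$ of the first copy is the point $\Theta(x,v)$ of the second.

\emph{Signature.} The open subset $Z=\{w_2\neq0\}$ of $Y^\circ$ is $F(14,7,2,\dots,2)$, with $2k-1$ twos. Its complement $C=\{P=-1\}\cong F(7,2,\dots,2)$ is a smooth complex hypersurface in $Y^\circ$. The Thom isomorphism and Theorem \ref{brieskorn}(i) give $H_{2k}(Y^\circ,Z)\cong H_{2k-2}(C)=0$. So $H_{2k}(Z)\to H_{2k}(Y^\circ)$ is onto. It preserves intersection numbers, and therefore
\[
\sigma(Y)=\sigma(Z)=(-1)^k\sum_{i=1}^{6}\sum_{j=1}^{13}\sgn\sin\frac{(2i+j-7)\pi}{14}
\]
by Theorem \ref{brieskorn}(ii). Six of the $78$ pairs have $2i+j<7$ and three have $2i+j=7$. By the symmetry $(i,j)\mapsto(7-i,14-j)$, six have $2i+j>21$ and three have $2i+j=21$. The other $60$ terms are positive, so the double sum is $60-12=48$.
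\end{proof}

\begin{prop}\label{nontrivial}
If the Pontryagin classes of $M$ vanish, then $f$ is not smoothly isotopic to the identity.
\end{prop}

\begin{proof}
Attach $M_0\times\Delta$ and $D\times\Delta$ to $Y$ along the first and second copies of $K\times\Delta$. By \eqref{torus}, the result is a compact oriented manifold $A$ with boundary $T$.

Apply the Mayer--Vietoris sequence to this decomposition, recalling that $K\cong S^{4k-3}$. Since $H^{4i-1}(K)=0$ for all $i$, the Pontryagin classes of $A$ are determined by their restrictions to the three pieces, so they vanish. Since $H_{2k-1}(K)=0$, the group $H_{2k}(A)$ is spanned by cycles in $Y$ and cycles in $M_0\times\Delta$. The latter can be pushed into any slice $\operatorname{int}M_0\times\{v\}$, so they have zero intersection with every class. Hence $\sigma(A)=\sigma(Y)$. For the same reason $\sigma(M\times\Delta)=0$.

Suppose that $f$ is isotopic to the identity. Then $T\cong M\times S^1$, and we can form the closed smooth oriented manifold
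\[
X=A\cup_T(M\times\Delta).
\]
Additivity of the signature \cite[Proposition 7.1]{AS} gives $\sigma(X)=\pm48$. Each class $p_i(X)$, $i>0$, vanishes on both halves, so it lifts to $H^*(X,A)$ and also to $H^*(X,M\times\Delta)$. A product of two such classes thus comes from $H^*(X,X)=0$. Hirzebruch's signature theorem \cite[\S1.5 and Theorem 8.2.2]{Hi} now reads
\begin{equation}\label{sig}
\pm48=\frac{2^{2k}(2^{2k-1}-1)B_k}{(2k)!}\;p_k[X].
\end{equation}
Here $p_k[X]$ is an integer, and $B_1=\frac16$, $B_2=\frac1{30},\dots$ are the Bernoulli numbers. By von Staudt's theorem \cite[Appendix B]{MS}, no prime greater than $2k+1$ divides the denominator of $B_k$.

The Bang--Zsigmondy theorem \cite{Zs} says that each integer $e>1$ other than $6$ is the multiplicative order of $2$ modulo some odd prime $q$. Take $e=2k-1$. Then $q-1$ is an even multiple of $2k-1$, so $q\ge4k-1>2k+1$. Thus $q$ divides $2^{2k-1}-1$ and divides no denominator in \eqref{sig}. It follows that $q$ divides $48$, which is impossible because $q\ge7$.
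\end{proof}

\subsection{Showing that $g$ and $f_*g$ are joined in $\Met^{<0}(M)$}

Let $h^{\rm rd}$ be the unit round metric on $K\cong S^{n-1}$. Let $h^{\rm inv}$ be the metric induced from $\mC^{2k}$, which is invariant under the circle. Choose a smooth $\beta:\mR\to[0,1]$, supported in $(1,3)$ and equal to $1$ near $2$, and put
\[
h_\tau=(1-\beta(\tau))\,h^{\rm rd}+\beta(\tau)\,h^{\rm inv}.
\]

\begin{lemma}[cf.\ \cite{FJ}]\label{warp}
For all large $R$, the metric $dt^2+\sinh^2(t)\,h_{t/R}$ is negatively curved on $K\times[R,3R]$.
\end{lemma}

\begin{proof}
Otherwise there are $R_j\to\infty$ and points $(x_j,t_j)\in K\times[R_j,3R_j]$ at which some sectional curvature is nonnegative. Pass to a subsequence with $(x_j,t_j/R_j)\to(x_*,\tau_*)$. Let $h_{ab}(x,\tau)$ be the coefficients of $h_\tau$ in a chart around $x_*$. The substitution $t=t_j+r$, $x=x_j+y/\sinh t_j$ turns the $j$th metric into
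\[
dr^2+\frac{\sinh^2(t_j+r)}{\sinh^2t_j}\sum_{a,b}
h_{ab}\Bigl(x_j+\frac{y}{\sinh t_j},\,\frac{t_j+r}{R_j}\Bigr)\,dy^a dy^b .
\]
Near $(y,r)=(0,0)$ these metrics converge in $C^2$ to $dr^2+e^{2r}\sum h_{ab}(x_*,\tau_*)\,dy^ady^b$. The limit is the hyperbolic metric in horospherical coordinates, so it has curvature $-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $R$ by Lemma \ref{warp}, and then $M$ by Proposition \ref{manifold}. On the ball of radius $3R$ the metric of $M$ is $dt^2+\sinh^2(t)\,h^{\rm rd}$. Replace it there by $dt^2+\sinh^2(t)\,h_{t/R}$. The change is supported in $R<t<3R$, so we obtain a smooth negatively curved metric $g$ on $M$.

Apply \S\ref{twist} to the ball $D=\{t\le2R\}$. Near $\partial D$ we have $g=dt^2+\sinh^2(t)\,h^{\rm inv}$ and $\phi_\mu(x,t)=(e^{2\pi i\mu}\cdot x,t)$, so $\phi_\mu$ preserves $g$ there. Hence
\[
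g_\mu=\begin{cases}(\phi_\mu)_*g&\text{on }D,\\ g&\text{on }M_0,\end{cases}
\qquad 0\le\mu\le1,
\]
is a smooth path of metrics from $g$ to $f_*g$. Each $g_\mu$ is locally isometric to $g$, so it is negatively curved. By Proposition \ref{nontrivial}, $[f]$ is nontrivial in $\pi_0(\Diff_0(M))$. The loop $\mu\mapsto[g_\mu]$ maps to $[f]$ in \eqref{exact}, so it is nontrivial in $\pi_1(\cT^{<0}(M),[g])$.
\end{proof}

\end{document}
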